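# Chang models over derived models: a short proof by omitting sets of reals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sargsyan showed that the derived model of a hod mouse at $\kappa$ can be enlarged, without losing determinacy, by a premouse of height $\kappa^+$ and its bounded $\omega$-sequences. We give a short proof. An $\omega$-step diagonalization produces a second model $\mathcal W[h]$ that shares with the collapse extension $\mathcal V[g]$ only those subsets of $\mathbb R^*$ that lie in the derived model. The Chang model is contained in both. For regular $\kappa$, the argument also covers all $\omega$-sequences of ordinals. For singular $\kappa$, the printed statement needs a restriction on the sequences. We supply one and prove that a restriction is necessary.

## 1. The theorem

Throughout, $(\mathcal V,\Omega)$ is an excellent pair (see §2) with $\mathcal V\models\mathsf{ZFC}$. In $\mathcal V$, the cardinal $\kappa$ is a limit of Woodin cardinals, and it is regular or has non-measurable cofinality. We write $\kappa^+$ for $(\kappa^+)^{\mathcal V}$.

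Let $g\subseteq\mathbb C=\mathrm{Col}(\omega,{<}\kappa)$ be $\mathcal V$-generic, let $g_\alpha=g\cap\mathrm{Col}(\omega,{<}\alpha)$, and put
$$\mathbb R^*=\bigcup_{\alpha<\kappa}\mathbb R^{\mathcal V[g_\alpha]},\qquad H=\bigcup_{\alpha<\kappa}HC^{\mathcal V[g_\alpha]}.$$
Thus $H$ consists of the sets coded by members of $\mathbb R^*$. Let $\Gamma^*$ consist of the canonical extensions to $\mathbb R^*$ of the sets that are ${<}\kappa$-universally Baire in some $\mathcal V[g_\alpha]$. The derived model is $D=L(\Gamma^*,\mathbb R^*)$.

Let $\mathcal F$ be the system of iterates of $\mathcal V$ given by non-dropping iterations in $H$ of the segments $\mathcal V|\lambda$, for inaccessible $\lambda<\kappa$. Let $\mathcal V_\infty$ be its direct limit (see §5), with maps $\pi_{Q\infty}$. Put
$$\mathcal M=\pi_{\mathcal V\infty}(\mathcal V|\kappa^+),\qquad \nu=\pi_{\mathcal V\infty}(\kappa),$$
$$S=\{\pi_{Q\infty}\circ t: Q\in\mathcal F,\ t\in H,\ t:\omega\to Q|\kappa\}.$$
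Here $\mathcal M$ and $\nu$ are the $\mathcal M_\infty$ and $\kappa_\infty$ of [Sa].

**Theorem A.** *$\mathcal M$ is a transitive lbr hod premouse that belongs to $\mathcal V$ and does not depend on $g$. Moreover:*

1. *$\mathrm{Ord}\cap\mathcal M=\kappa^+$.*
2. *$\nu$ is the largest cardinal of $\mathcal M$.*
3. *The model $C=L(\mathcal M,S,\Gamma^*,\mathbb R^*)$ satisfies $\mathsf{AD}^+$, and its sets of reals are exactly the members of $\Gamma^*$. If $\kappa$ is regular, then $S=\bigcup_{\alpha<\nu}(\mathcal M|\alpha)^\omega$, computed in $\mathcal V(\mathbb R^*)$.*
4. *If $\kappa$ is not subcompact, then $\mathcal M\models\square_\nu$.*

Since $\nu$ is the largest cardinal of $\mathcal M$, the square sequence in (4) is an amenable class of $\mathcal M$.

### Relation to the original statement

For regular $\kappa$, this is Sargsyan's theorem [Sa, Theorems 0.4 and 4.1], with the same hypotheses and the same witness.

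For singular $\kappa$, [Sa] also states (3) for all bounded $\omega$-sequences in $\mathcal V(\mathbb R^*)$. **Read literally, that is false for every choice of $\mathcal M$** (Proposition C). The proof of [Sa, Proposition 3.10] begins by placing the given countable set in the range of one direct limit map. It therefore treats the sequences in $S$, and Theorem A covers these for every $\kappa$. Theorem A also gives the printed clause
$$L\Big(\mathcal M,\bigcup_{\alpha<\nu}(\mathcal M|\alpha)^\omega,\Gamma^*,\mathbb R^*\Big)\models\mathsf{AD}$$
for every $\kappa$ if this model is formed inside $C$, since it then lies between $D$ and $C$.

### Previous work and what is new

The only earlier proof I know is Sargsyan's. His theorem is applied in [GS], and his lemmas are reused in [AGHS] and in [GMS], which adds supercompact measures. A variant due to Steel, for a measurable Woodin cardinal, is reported in [GMS].

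Sargsyan's proof has four steps:

- Develop a class of window-based iterations, cofinal in $\kappa$ and internal to $\mathcal V[g]$, and show that it is closed under composition.
- Construct an isomorphism between the direct limits of such iterates.
- Stabilize the parameters in a definition of a given set of reals.
- Translate that definition into a term that captures the set.

The new idea here is Theorem 3, which replaces the first, third and fourth steps by one diagonalization. We never examine how a set is defined in $C$, and no parameter has to be stabilized. We need only that the four generators of $C$ are *elements* of a second model. The second step also shrinks: the two direct limits are the same substructure of one structure, so there is no isomorphism to construct (Lemma 5).

The diagonalization runs inside Woodin's $\mathbb R$-genericity iteration. It is modelled on minimal pair constructions in recursion theory and on Solovay's lemma on mutually generic extensions. Lemmas 2 and 4 are standard arguments that also occur in [Sa], and we prove them here. I have not found Corollary B or Proposition C in the literature.

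## 2. Background

An *iteration* is a countable stack of normal trees that follows the relevant strategy, has a last model, and does not drop on its main branch. It is *above* $\lambda$ if all its critical points exceed $\lambda$. It is *strongly non-dropping* if the supremum of the generators of each extender used is inaccessible in the model from which the extender is taken. The letters $P,Q,R$ denote iterates of $\mathcal V$.

In an excellent pair [Sa, Definition 2.1], $\mathcal V$ is a countable lbr hod premouse and $\Omega$ is an $(\omega_1,\omega_1+1)$-strategy with certain properties of Steel's hod pairs [St3]. As in [Sa], these properties pass to iterates with their tail strategies. We use the following parts of the definition. Below, $\lambda$ is inaccessible in $P$, and $P|\lambda$ carries the strategy induced by that of $P$. If $\mathcal U$ is an iteration of $P|\lambda$, then $P^{\mathcal U}$ is the result of applying it to $P$.

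**(E1) Full normalization, positionality, directedness.** If $Q$ is an iterate of $P$, then its tail strategy and the map $\pi_{PQ}$ do not depend on the iteration. Any two iterates of $P$ have a common iterate. The same holds for $P|\lambda$.

**(E2) Segmental normality.** Let $Q$ come from $P$ by a strongly non-dropping iteration above $\lambda$. Then $P$ and $Q$ induce the same strategy on $P|\lambda=Q|\lambda$. For any iteration $\mathcal U$ of this segment, $Q^{\mathcal U}$ is an iterate of $P^{\mathcal U}$ above the image of $\lambda$.

**(E3) Pullback consistency.** The strategy of $P|\lambda$ is the $\pi_{PQ}$-pullback of the strategy of $Q|\pi_{PQ}(\lambda)$.

**(E4) Generic interpretability.** Let $\kappa'=\pi_{\mathcal VP}(\kappa)$. Let $P[k]$ be an extension, by a collapse of size less than $\kappa'$, in which $P|\lambda$ is countable. The restriction of the strategy of $P|\lambda$ to $HC^{P[k]}$ is definable over $(P[k],P,k)$ from $\lambda$ and $\kappa'$, uniformly in $P$ and $k$. It is ${<}\kappa'$-universally Baire there, and its canonical extensions are again restrictions of that strategy.

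We also use four general results.

**(F1) Iterations of a segment.** $P^{\mathcal U}$ is the ultrapower of $P$ by the long extender derived from the iteration map on $P|\lambda$. So it is determined by that map. Writing $\pi:P\to P^{\mathcal U}$, each element of $P^{\mathcal U}$ is $\pi(f)(a)$ for some $f\in P$ and $a<\pi(\lambda)$. The map $\pi$ is continuous at every limit ordinal whose cofinality in $P$ is not a measurable cardinal below $\lambda$.

**(F2) Genericity iterations** (Woodin; see [St2, §7]). Let $K\models\mathsf{ZFC}$ be a countable $(\omega_1+1)$-iterable premouse. Suppose that in $K$ the cardinals $\lambda<\mu$ are inaccessible and there is a Woodin cardinal between them. Let $k\subseteq\mathrm{Col}(\omega,{<}\lambda)$ be $K$-generic, and let $z$ be any real. Then there is a strongly non-dropping iteration $\pi:K\to K'$, based on $K|\mu$ and above $\lambda$, and a $K'$-generic $l\supseteq k$ for $\mathrm{Col}(\omega,{<}\pi(\mu))$, with $z\in K'[l]$. (Make $z$ generic over $K'[k]$ for the extender algebra, and absorb that algebra into the collapse.)

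**(F3) The derived model theorem** (Woodin; see [St1]). The reals of $\mathcal V(\mathbb R^*)$ are $\mathbb R^*$, the model $D$ satisfies $\mathsf{AD}^+$, and every set projective in a member of $\Gamma^*$ in the sense of $D$ belongs to $\Gamma^*$. Recall also that $\mathsf{AD}^+$ depends only on the reals and sets of reals of a model.

**(F4) Square** (Steel–Trang). In the mouse of a mouse pair, $\square_\kappa$ holds if $\kappa$ is not subcompact. This is stated under $\mathsf{AD}^+$ as [ST, Theorem 1.2], with the proof assigned to the sequel of that paper. We quote it for $\mathcal V$ exactly as [Sa, §5] does, and use it only for clause (4).

## 3. Stages

Theorem A is a statement about forcing over the countable model $\mathcal V$, so we may take $g$ in the real world. There $\mathcal V[g]$ and $H$ are countable. Fix, externally, $\mathcal V$-inaccessibles $\lambda_0<\lambda_1<\cdots$ cofinal in $\kappa$, with a Woodin cardinal of $\mathcal V$ between any two. For an iterate $P$, write
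$$\lambda_n^P=\pi_{\mathcal VP}(\lambda_n),\qquad P_n=P|\lambda_n^P,\qquad \mathbb C_n^P=\mathrm{Col}(\omega,{<}\lambda_n^P),$$
and let $\Sigma_n^P$ be the strategy that $P$ induces on $P_n$.

Call $P$ *small* if all $P_n$ belong to $H$, $\pi_{\mathcal VP}(\kappa)=\kappa$, and
$$P=\{\pi_{\mathcal VP}(f)(a):f\in\mathcal V,\ a<\kappa\}.$$
Clearly $\mathcal V$ is small. For small $P$, define:

- $\mathcal F_n(P)=\{P^{\mathcal U}:\mathcal U\in H\text{ is an iteration of }P_n\}$ and $\mathcal F(P)=\bigcup_n\mathcal F_n(P)$.
- $\Delta(P)$ is the set of all $A\subseteq\mathbb R^*$ definable with parameters over $(H,\in,\Sigma_n^P\cap H)$ for some $n$.

Both $\mathcal F(P)$ and $\Delta(P)$ are increasing unions, so they do not depend on the choice of the $\lambda_n$. In particular $\mathcal F=\mathcal F(\mathcal V)$.

Every $Q\in\mathcal F(P)$ is small. Indeed, each $Q_m$ is computed from members of $H$, and so lies in $H$. By (F1) and the hypothesis on $\mathrm{cf}(\kappa)$, we have $\pi_{PQ}(\kappa)=\sup_m\lambda_m^Q=\kappa$. The last requirement follows from (F1) by composing functions and pairing ordinals.

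A *stage* is a triple $(P,n,k)$, where $P\in\mathcal F_n(\mathcal V)$ and $k\in H$ is $P$-generic for $\mathbb C_n^P$. A stage $(Q,m,l)$ *extends* it if $m\ge n$, $l\supseteq k$, and $Q=P^{\mathcal U}$ for some strongly non-dropping iteration $\mathcal U\in H$ of $P_m$ above $\lambda_n^P$. The trivial iteration is allowed. By the chain condition, every nice $\mathbb C_n^P$-name for a real lies in $P_n$. Hence the reals of $P[k]$ belong to $\mathbb R^*$.

Let $c=(P,n,k)$ be a stage. Let $t\in P$ be a set of pairs $(\sigma,p)$, where $\sigma$ is a nice $\mathbb C_{n+1}^P$-name for a real and $p\in\mathbb C_{n+1}^P$. So $t$ names a set of reals. Put
$$B(c,t)=\bigcup\{\pi_{PQ}(t)^l:(Q,n+1,l)\text{ extends }c\}.$$

**Lemma 1.** *Let $c=(P,n,k)$ be a stage.*

*(a) If $p\in\mathbb C$ and $p{\restriction}\lambda_n^P\in k$, then $c$ has an extension $(P,m,l)$ with $p\in l$. Every dense subset of $\mathbb C$ in $P$ contains such a $p$.*

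*(b) For each $z\in\mathbb R^*$, there is an extension $(Q,n+1,l)$ of $c$ with $z\in Q[l]$.*

*(c) Every set $B(c,t)$ belongs to $\Delta(\mathcal V)$.*

*Proof.* (a) Take $m>n$ with $p\in\mathbb C_m^P$. All subsets of $\mathbb C_m^P$ in $P$ lie in $P_{m+1}\in H$, so a generic extending $k\cup\{p\}$ can be built in $H$. For the second assertion, the restrictions of the members of a dense set are dense in $\mathbb C_n^P$.

(b) The strategy $\Sigma_{n+2}^P$ is the tail of $\Sigma_{n+2}^{\mathcal V}$ after an iteration in $H$. By (E4), its restriction to $H=HC^D$ belongs to $D$. There it extends to an $(\omega_1+1)$-strategy, because $\omega_1$ is measurable. Apply (F2) in $D$ to $P_{n+2}$.

(c) The model $P_{n+2}$ contains $t$ and all subsets of $\mathbb C_{n+1}^P$ in $P$. So the definition of $B(c,t)$ can be evaluated by applying the iterations to $P_{n+2}$. This is a definition over $(H,\in,\Sigma_{n+2}^{\mathcal V}\cap H)$. ∎

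**Lemma 2.** $\Delta(\mathcal V)=\Gamma^*$.

*Proof.* By (E4), each $\Sigma_n^{\mathcal V}\cap H$ is coded by a set in $\Gamma^*$. So $\Delta(\mathcal V)\subseteq\Gamma^*$ by (F3).

Conversely, let $A\in\Gamma^*$. Choose $n$ and trees $T,U\in\mathcal V[k]$, where $k=g_{\lambda_n}$, whose projections on $\mathbb R^*$ are $A$ and $\mathbb R^*\setminus A$. Let $c=(\mathcal V,n,k)$, let $\dot T$ name $T$, and let $t$ consist of the pairs $(\sigma,q)$ as above with $q\Vdash\sigma\in p[\dot T]$.

If $(Q,n+1,l)$ extends $c$, then $\pi_{\mathcal VQ}$ lifts to $\pi:\mathcal V[k]\to Q[k]$. We have $p[T]\subseteq p[\pi T]$ and $p[U]\subseteq p[\pi U]$. Also $p[\pi T]\cap p[\pi U]=\emptyset$, by elementarity and absoluteness of wellfoundedness. Therefore
$$\pi(t)^l=p[\pi T]\cap Q[l]=A\cap Q[l].$$
By Lemma 1(b) and (c), $A=B(c,t)\in\Delta(\mathcal V)$. ∎

## 4. Omitting sets of reals

**Theorem 3.** *There are a small iterate $\mathcal W$ and a $\mathcal W$-generic $h\subseteq\mathbb C$ such that:*

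*(i) $\bigcup_{\alpha<\kappa}\mathbb R^{\mathcal W[h_\alpha]}=\mathbb R^*$.*

*(ii) For arbitrarily large $n$, the model $\mathcal W$ comes from some $P\in\mathcal F_n(\mathcal V)$ by a strongly non-dropping iteration above $\lambda_n^P$.*

*(iii) Every subset of $\mathbb R^*$ in $\mathcal V[g]\cap\mathcal W[h]$ belongs to $\Gamma^*$.*

*Proof.* Say that a stage $(Q,m,l)$ *separates* a $\mathbb C$-name $\tau\in Q$ from $A\subseteq\mathbb R^*$ if there are $p\in l$ and a nice name $\sigma\in Q_m$ for a real such that
$$\big(p\Vdash^Q\sigma\in\tau\ \text{ and }\ \sigma^l\notin A\big)\quad\text{or}\quad\big(p\Vdash^Q\sigma\notin\tau\ \text{ and }\ \sigma^l\in A\big).$$

**Claim.** *Let $c=(P,n,k)$ be a stage, let $\tau\in P$ be a $\mathbb C$-name, and let $A\subseteq\mathbb R^*$ lie outside $\Gamma^*$. Then some extension $(Q,m,l)$ of $c$ separates $\pi_{PQ}(\tau)$ from $A$.*

With $\sigma$ ranging over the nice $\mathbb C_{n+1}^P$-names for reals, put
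$$t=\{(\sigma,\,p{\restriction}\lambda_{n+1}^P):p\in\mathbb C,\ p\Vdash^P\sigma\in\tau\}.$$
By Lemmas 1(c) and 2, $B=B(c,t)$ belongs to $\Gamma^*$. So $A\ne B$.

Suppose there is $z\in B\setminus A$. By the definitions of $B$ and $t$, there are an extension $(Q,n+1,l)$ of $c$, a name $\sigma$ and a condition $p$ with
$$\sigma^l=z,\qquad p{\restriction}\lambda_{n+1}^Q\in l,\qquad p\Vdash^Q\sigma\in\pi_{PQ}(\tau).$$
Use Lemma 1(a) to put $p$ into the generic.

Suppose instead there is $z\in A\setminus B$. By Lemma 1(b), there are an extension $(Q,n+1,l)$ and a nice name $\sigma$ with $\sigma^l=z$. By Lemma 1(a), some $p$ with $p{\restriction}\lambda_{n+1}^Q\in l$ decides "$\sigma\in\pi_{PQ}(\tau)$". Since $z\notin B$, it decides it negatively. Again put $p$ into the generic. This proves the Claim.

Now build stages $(W^i,n_i,k_i)$ for $i<\omega$, each extending the previous one, with $n_i\to\infty$. Start from $(\mathcal V,0,g_{\lambda_0})$. Using Lemma 1, the Claim and bookkeeping, meet the following countably many requirements.

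- Each $z\in\mathbb R^*$ belongs to some $W^j[k_j]$.
- For each $i$ and each dense $E\subseteq\mathbb C$ in $W^i$, some later $k_j$ meets $\pi_{W^iW^j}(E)$.
- For each $i$, each $\mathbb C$-name $\tau\in W^i$, and each $A\subseteq\mathbb R^*$ in $\mathcal V[g]\setminus\Gamma^*$, some later stage separates the image of $\tau$ from $A$.

Let $\mathcal W$ be the direct limit of the $W^i$, and let $h=\bigcup_i k_i$. Then $\mathcal W$ is an iterate, and (ii) holds for each $n=n_i$. In particular, $\mathcal W_{n_i}=W^i_{n_i}\in H$, and $\pi_{W^i\mathcal W}$ is the identity on this segment.

An ordinal below $\pi_{\mathcal V\mathcal W}(\kappa)$ is the image of an ordinal below some $\lambda_n^{W^i}$, so it is below $\lambda_n^{\mathcal W}<\kappa$. Hence $\pi_{\mathcal V\mathcal W}(\kappa)=\kappa$. The last requirement of smallness now passes from the $W^i$ to their limit. So $\mathcal W$ is small.

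The second group of requirements makes $h$ generic over $\mathcal W$. The reals of $\mathcal W[k_i]$ are those of $W^i[k_i]$, so the first group gives (i).

For (iii), let $A\subseteq\mathbb R^*$ lie in $\mathcal V[g]\setminus\Gamma^*$, and let $\tau\in\mathcal W$ be a $\mathbb C$-name. Some stage separates the preimage of $\tau$ from $A$. The map into $\mathcal W$ fixes the witnesses $p$ and $\sigma$, and $p\in h$. So $\tau^h$ and $A$ disagree at $\sigma^h$. Thus $A\notin\mathcal W[h]$. ∎

## 5. The two models have the same direct limit

We first check that the direct limit can be formed in $\mathcal V(\mathbb R^*)$.

**Lemma 4.** *If $P,Q\in\mathcal F_n(\mathcal V)$, then $\mathcal F_n(P)\cap\mathcal F_n(Q)\neq\emptyset$.*

*Proof.* Let $\mathcal U_0,\mathcal U_1\in H$ be iterations of $\mathcal V_n$ giving $P$ and $Q$. By (E1), they have countable continuations with the same last model. By (E1) and (F1), it suffices to find such continuations in $H$.

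Choose $m>n$ so that $\mathcal U_0,\mathcal U_1\in HC^{\mathcal V[k]}$, where $k=g_{\lambda_m}$. Apply (F2) in the real world to a real coding the continuations. This gives an iterate $R$ of $\mathcal V$ above $\lambda_m$ and a generic $l\supseteq k$ for $\mathbb C_{m+1}^R$ such that the continuations lie in $HC^{R[l]}$. By (E2), $\Sigma_n^R=\Sigma_n^{\mathcal V}$. So $R[l]$ satisfies that such continuations exist, with the strategy defined as in (E4).

The lifted map $\mathcal V[k]\to R[k]$ fixes $\mathcal U_0$ and $\mathcal U_1$. By elementarity, some condition in $\mathbb C_{m+1}^{\mathcal V}/k$ forces the same statement over $\mathcal V[k]$. Choose a generic in $H$ containing this condition. The resulting continuations lie in $H$, and they follow the true strategy by (E4). ∎

So $\mathcal F(\mathcal V)$ is directed by iterations in $H$. Being countable, it has a cofinal $\omega$-chain. Its limit $\mathcal V_\infty$ is therefore an iterate of $\mathcal V$, and in particular a transitive lbr hod premouse.

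By (E4), $\mathcal V(\mathbb R^*)$ can tell whether $\mathcal U\in H$ follows the strategy of $\mathcal V|\lambda$: it consults any small collapse extension $\mathcal V[k]$, with $k\in H$, in which $\mathcal U$ is hereditarily countable. Hence $S$, $\Delta(\mathcal V)$ and each $\pi_{\mathcal V\infty}(\mathcal V|\xi)$ are definable in $\mathcal V(\mathbb R^*)$ from parameters in $\mathcal V$, by definitions independent of $g$. A premouse is canonically coded by a set of ordinals. So, by homogeneity of $\mathbb C$, each $\pi_{\mathcal V\infty}(\mathcal V|\xi)$ lies in $\mathcal V$ and is independent of $g$. Writing $S(\mathcal V)$ for $S$, we have
$$\mathcal V_\infty\subseteq\mathcal V,\qquad S(\mathcal V),\ \Delta(\mathcal V)\in\mathcal V(\mathbb R^*).\tag{$*$}$$

Fix $\mathcal W$ and $h$ from Theorem 3. They satisfy our standing hypotheses at $\kappa$, with the same $\mathbb R^*$ and $H$, and with cofinal sequence $\langle\lambda_n^{\mathcal W}\rangle$. So $\mathcal W_\infty$ and $S(\mathcal W)$ are defined, and $(*)$ holds with $\mathcal W$ in place of $\mathcal V$.

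**Lemma 5.** $\Delta(\mathcal W)=\Delta(\mathcal V)$, $\ \mathcal W_\infty=\mathcal V_\infty$, *and* $S(\mathcal W)=S(\mathcal V)$.

*Proof.* Let $n$ and $P$ be as in Theorem 3(ii). By (E2), $\Sigma_n^{\mathcal W}=\Sigma_n^P$. This strategy is the tail of $\Sigma_n^{\mathcal V}$ after an iteration in $H$. By (E3), $\Sigma_n^{\mathcal V}$ is its pullback under a map in $H$. So each is definable over $H$ from the other. Since $n$ can be arbitrarily large, $\Delta(\mathcal W)=\Delta(\mathcal V)$.

Let $N$ be the direct limit of *all* countable iterates of $\mathcal V$, with elementary maps $j_Q:Q\to N$. It exists by (E1), and we do not need it to be wellfounded. For small $R$, put
$$Z_n(R)=\{j_Q\circ t:Q\in\mathcal F_n(R),\ t\in H,\ t:\omega\to Q_n\}.$$
For $n$ and $P$ as above, we claim that
$$Z_n(\mathcal V)=Z_n(P)=Z_n(\mathcal W).$$

For the first equality, $\mathcal F_n(P)\subseteq\mathcal F_n(\mathcal V)$ gives one inclusion. Conversely, given $j_Q\circ t\in Z_n(\mathcal V)$, Lemma 4 provides $R\in\mathcal F_n(P)\cap\mathcal F_n(Q)$. Then $j_Q\circ t=j_R\circ(\pi_{QR}\circ t)\in Z_n(P)$.

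For the second equality, use (E2). The same iterations $\mathcal U$ generate $\mathcal F_n(P)$ and $\mathcal F_n(\mathcal W)$, and $\mathcal W^{\mathcal U}$ is an iterate of $P^{\mathcal U}$ above the image of $\lambda_n$. So $j_{P^{\mathcal U}}$ and $j_{\mathcal W^{\mathcal U}}$ agree on $(P^{\mathcal U})_n=(\mathcal W^{\mathcal U})_n$. This proves the claim.

Thus the increasing union $Z=\bigcup_nZ_n(R)$ is the same for $R=\mathcal V$ and $R=\mathcal W$. In both cases every member of $\mathcal F(R)$ is small, so
$$\bigcup_{Q\in\mathcal F(R)}\operatorname{ran}(j_Q)=\{j_{\mathcal V}(f)(s(0)):f\in\mathcal V,\ s\in Z\},$$
where values are computed in $N$ when defined. The left side is a copy of the direct limit $R_\infty$, and the right side does not depend on $R$. Hence $\mathcal V_\infty=\mathcal W_\infty$. If $e$ is the transitive collapse of this set, then the direct limit maps of both systems are the maps $e\circ j_Q$. So $S(\mathcal V)=\{e\circ s:s\in Z\}=S(\mathcal W)$. ∎

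## 6. Proof of Theorem A

We saw in §5 that $\mathcal M$ is a transitive lbr hod premouse in $\mathcal V$, independent of $g$.

**Clauses (2) and (4).** The map $\pi_{\mathcal V\infty}$ is elementary, so $\nu$ is the largest cardinal of $\mathcal M$. If $\kappa$ is not subcompact, then $\mathcal V$ has a $\square_\kappa$-sequence by (F4). Its image is a $\square_\nu$-sequence of length $\mathrm{Ord}\cap\mathcal M$, amenable to $\mathcal M$.

**Clause (1).** The height of $\mathcal M$ is $\pi_{\mathcal V\infty}(\kappa^+)\ge\kappa^+$. Each ordinal below $\nu$ is determined by an iteration in $H$ and an ordinal below $\kappa$. So $|\nu|\le|\kappa|$ in $\mathcal V[g]$. By (2), the same bound holds for every ordinal of $\mathcal M$. Since $\kappa^+$ remains a cardinal in $\mathcal V[g]$, the height is exactly $\kappa^+$.

**Clause (3).** By Lemmas 2 and 5, and by $(*)$ for both models, each of $\mathcal M,S,\Gamma^*,\mathbb R^*$ belongs to both $\mathcal V(\mathbb R^*)$ and $\mathcal W[h]$. Also $\mathcal W$ contains all ordinals of $\mathcal V$. Therefore
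$$D\subseteq C\subseteq\mathcal V(\mathbb R^*)\cap\mathcal W[h].$$
By Theorem 3(iii), the sets of reals of $C$, and those of $D$, are exactly the members of $\Gamma^*$. So $C\models\mathsf{AD}^+$ by (F3).

It remains to identify $S$ when $\kappa$ is regular. Every member of $S$ lies in $\mathcal V(\mathbb R^*)$ and has range in some $\mathcal M|\pi_{\mathcal V\infty}(\lambda_n)$.

Conversely, let $s:\omega\to\mathcal M|\nu$ belong to $\mathcal V[g]$. In that model $\kappa=\omega_1$ and $H=HC$. Working there, choose $Q^i\in\mathcal F$ and $a_i\in Q^i|\kappa$ with $s(i)=\pi_{Q^i\infty}(a_i)$. By regularity, all the $Q^i$ lie in one $\mathcal F_n(\mathcal V)$. Still in $\mathcal V[g]$, use Lemma 4 to choose successively
$$R^0=Q^0,\qquad R^{i+1}\in\mathcal F_n(R^i)\cap\mathcal F_n(Q^{i+1}),$$
together with the witnessing iterations. The resulting stack belongs to $H$, so its limit $R$ belongs to $\mathcal F$. The sequence $t=\langle\pi_{Q^iR}(a_i):i<\omega\rangle$ belongs to $H$, and $s=\pi_{R\infty}\circ t\in S$. ∎

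## 7. Two complements

The same $\mathcal W[h]$ handles the full Chang model over the derived model. Compare the conjecture in [GMS, §1.2].

**Corollary B.** *If $\kappa$ is regular, then in $\mathcal V[g]$ the model $L(\mathcal M,\mathrm{Ord}^\omega,\Gamma^*,\mathbb R^*)$ satisfies $\mathsf{AD}^+$, and its sets of reals are exactly the members of $\Gamma^*$.*

*Proof.* It suffices to show that $\gamma^\omega\cap\mathcal V[g]$ belongs to $\mathcal W[h]$ for every nonzero ordinal $\gamma\in\mathcal V$.

Let $u:\omega\to\gamma$ lie in $\mathcal V[g]$. Each $u(i)$ belongs to $\mathcal V_\infty$. By smallness, $u(i)\in\operatorname{ran}(\pi_{\mathcal V\infty}(f_i))$ for some $f_i:\kappa\to\gamma$ in $\mathcal V$. Choose the sequence of the $f_i$ in $\mathcal V[g]$. Since $|\mathbb C|=\kappa$, there is one $f:\kappa\to\gamma$ in $\mathcal V$ whose range contains the ranges of all the $f_i$. Then $u=\pi_{\mathcal V\infty}(f)\circ s$ for some $s\in\nu^\omega\cap\mathcal V[g]$, and $s\in S$ by §6. Replacing the values of $\pi_{\mathcal V\infty}(f)$ outside $\gamma$ by $0$, we obtain
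$$\gamma^\omega\cap\mathcal V[g]=\{F\circ s:F\in({}^\nu\gamma)^{\mathcal V_\infty},\ s\in S\cap\nu^\omega\}.$$
This set belongs to $\mathcal W[h]$ by Lemma 5 and $(*)$. ∎

Finally, we show that the sequences must be restricted when $\kappa$ is singular.

**Proposition C.** *Suppose $\kappa$ is singular in $\mathcal V$. Let $\mathcal M'\in\mathcal V$ be any premouse of height $\kappa^+$ with a largest cardinal $\nu'$. Then the model*
$$C'=L\Big(\mathcal M',\bigcup_{\alpha<\nu'}(\mathcal M'|\alpha)^\omega,\Gamma^*,\mathbb R^*\Big),$$
*computed in $\mathcal V(\mathbb R^*)$, does not satisfy $\mathsf{AD}$.*

*Proof.* The reals of $C'$ are $\mathbb R^*$, so $\omega_1^{C'}=\kappa$. Since $\kappa$ is a cardinal of $\mathcal M'$, we have $\nu'\ge\kappa$.

Suppose $\nu'>\kappa$. The ordinal $\mathrm{cf}^{\mathcal V}(\kappa)$ is countable in some $\mathcal V[g_\alpha]$. So $\mathcal V(\mathbb R^*)$ contains an $\omega$-sequence cofinal in $\kappa$. This sequence belongs to $(\mathcal M'|\kappa)^\omega$, and hence to $C'$. But $\mathsf{AD}$ implies that $\omega_1$ is regular.

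Suppose $\nu'=\kappa$. To each $\xi\in[\kappa,\kappa^+)$ assign the $\mathcal M'$-least subset of $\kappa$ coding a wellorder of type $\xi$. Since $\kappa^+$ is a cardinal of $C'$, this gives an injection of $\omega_2$ into $\wp(\omega_1)$ in $C'$. That is impossible under $\mathsf{AD}$, because $\omega_2$ is then measurable by Solovay's theorem [Ka, §28]. ∎

## References

[AGHS] N. Aksornthong, T. Gappo, J. Holland and G. Sargsyan, *On $\omega$-strongly measurable cardinals in $\mathbb P_{\max}$ extensions*, arXiv:2307.13682.

[GMS] T. Gappo, S. Müller and G. Sargsyan, *Chang models over derived models with supercompact measures*, J. Math. Log. (2025), 2550007; arXiv:2307.08607.

[GS] T. Gappo and G. Sargsyan, *Determinacy in the Chang model*, arXiv:2302.06487.

[Ka] A. Kanamori, *The Higher Infinite*, 2nd ed., Springer, 2003.

[Sa] G. Sargsyan, *Covering with Chang models over derived models*, Adv. Math. 384 (2021); arXiv:2110.06031. Numbering follows the arXiv version.

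[St1] J. R. Steel, *The derived model theorem*, in Logic Colloquium 2006, Cambridge University Press, 2009.

[St2] J. R. Steel, *An outline of inner model theory*, in Handbook of Set Theory, Springer, 2010, 1595–1684.

[St3] J. R. Steel, *A Comparison Process for Mouse Pairs*, Lecture Notes in Logic 51, Cambridge University Press.

[ST] J. R. Steel and N. Trang, *Condensation for mouse pairs*, arXiv:2207.03559.
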